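\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}

\title{Reputation with Several Mixed Commitment Types:\\ A Half-Space Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} A patient player knows a persistent state that matters to his short-lived opponents. Pei (2022) characterizes when he secures a mixed commitment payoff for every stage-game payoff function, provided that the commitment action lies outside the convex hull of the other commitment actions. I remove this restriction, and the answer changes. Outside knife-edge cases, the payoff is secure if and only if the strategic types lack the probability mass to block all the commitment types in any closed half-space containing the action. Several commitment types can therefore jointly guarantee a payoff that none of them guarantees alone. Under a support condition and uniqueness of best replies, the characterization also holds at boundary priors for every mixed commitment type that by itself elicits the desired reply.

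\section{Introduction}

This paper asks when a patient player can count on his commitment payoff if he privately knows something that his opponents care about. Think of a firm that knows whether its product is safe and chooses its effort in each period. Consumers suspect that it may follow one of several fixed effort policies. A long record reveals which policy is being followed. It need not reveal whether the product is safe, because a firm with an unsafe product can generate the same record.

Under private values, Fudenberg and Levine (1989, 1992) show that any positive probability of a commitment type is enough. Under interdependent values, the size of this probability matters. Pei (2020) finds the relevant condition when all commitment actions are pure, and Pei (2022), the closest work to this one, allows them to be mixed. His condition compares the strategic types with the single commitment type that plays the target action. It is always sufficient. He proves that it is necessary under three qualifications: the prior is off a boundary, a best reply is unique, and the target is not a convex combination of the other commitment actions. The last qualification is not generic. When the firm has two pure actions, it excludes every commitment action except the highest and the lowest.

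I give a characterization for arbitrary finite sets of commitment actions. A commitment type is \emph{blocked} when enough strategic types imitate it that the opponents are willing to withhold the desired reply. Distinct commitment types generate distinct records, so probability spent on blocking one cannot be spent on another. Moreover, given the desired reply, the patient player's payoff is linear in his own action. The commitment actions that he likes at least as much as the target are therefore those in a half-space, and all of them must be blocked to hold his payoff down. When only one state is unfavorable, the resulting threshold is the half-space depth of the target in the sense of Tukey (1975).

The theorem contains all four statements of Pei's theorem and removes his convex hull restriction. It also settles boundary priors for mixed actions, under the conditions listed in its third statement. Section 6 shows by example that the qualifications on ties and boundaries cannot simply be deleted.

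The lower bound builds on Pei's idea that the patient player should select his actions so as to keep a supermartingale of likelihood ratios small. I add an initial phase in which he finds an unblocked commitment type. I then control beliefs, prediction errors and payoffs with one potential function, following the method of conditional expectations (Erd\H{o}s and Selfridge 1973). Hellinger distance takes the role that relative entropy has in Gossner (2011).

The converse is harder. As in Pei's constructions, I make the strategic types in the other states indifferent. The new difficulty is that the type whose payoff is at stake may be needed to block some commitment types, and may undo the blocking of others by joining them. His behavior must be optimal in both roles.

Yang (2019) and Deb and Ishii (2021) study a related obstacle to reputation building, namely uncertainty about the monitoring structure. In the present model actions are perfectly observed and are the only source of information about the state.

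\section{Model}

The model is that of Pei (2022).\footnote{References to the statements of that paper follow arXiv:2006.16206, version dated April 3, 2021.} Player 1 (he) has discount factor $\delta$ and meets a new player 2 (she) in each period $t=0,1,\ldots$. They simultaneously choose $a_t\in A$ and $b_t\in A_2$, and all past actions are public. Stage payoffs are $u_i(\theta,a,b)$. The state $\theta\in\Theta$ is drawn once and is known only to player 1. Functions of actions are extended linearly to mixed actions, and ``mixed'' means not pure.

Player 1 is either strategic, in which case he maximizes his discounted average payoff, or committed to a plan $\gamma\in\Gamma$, in which case he plays $\gamma(\theta)\in\Delta(A)$ in every period. Let $\cA=\{\gamma(\theta):\gamma\in\Gamma,\theta\in\Theta\}$. For $\beta\in\cA$, let $\mu(\beta)$ be the prior probability that he is committed and plays $\beta$, and let $\phi_\beta$ be the distribution of the state given this event. Let $s_\theta$ be the prior probability that he is strategic and the state is $\theta$, and write $s=(s_\theta)_{\theta\in\Theta}$. I keep Pei's two assumptions.

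\begin{Assumption}
The sets $\Theta,\Gamma,A,A_2$ are finite, each player has at least two actions, and the prior has full support on $\Theta\times(\{\text{strategic}\}\cup\Gamma)$.
\end{Assumption}

\begin{Assumption}
In every state, player 2 has a unique best reply to every $\beta\in\cA$.
\end{Assumption}

\section{Characterization Theorem}

\subsection{Commitment Payoff \& Single-Type Benchmark}

Fix $\theta^*\in\Theta$ and a target $\alpha\in\cA$. Let $b^*$ be the best reply to $\alpha$ in state $\theta^*$, and let $v^*(u_1)=u_1(\theta^*,\alpha,b^*)$. Let $\underline v(\delta,u_1)$ be the infimum of strategic type $\theta^*$'s payoffs over Bayes Nash equilibria. Say that $\alpha$ is \emph{secure} if
\[
\liminf_{\delta\to1}\underline v(\delta,u_1)\ge v^*(u_1)\quad\text{for every }u_1.
\]
Say that $\alpha$ \emph{fails} if $\limsup_{\delta\to1}\underline v(\delta,u_1)<v^*(u_1)$ for some $u_1$.

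For $b\in B=A_2\setminus\{b^*\}$, define player 2's gains from choosing $b$ over $b^*$:
\[
g_b(\theta,a)=u_2(\theta,a,b)-u_2(\theta,a,b^*),\qquad
c_b(\beta)=\mu(\beta)\sum_\theta\phi_\beta(\theta)g_b(\theta,\beta).
\]
In the proofs, $u_2$ is scaled so that $|g_b|\le1$. Commitment type $\beta$ is \emph{favorable}, \emph{tied} or \emph{unfavorable} according as $\max_{b\in B}c_b(\beta)$ is negative, zero or positive. No type is tied for generic $u_2$.

For favorable $\beta$, put $r_b(\theta,\beta)=\max\{g_b(\theta,\beta),0\}/|c_b(\beta)|$, and for $x\in\mathbb R_+^\Theta$ put
\[
\chi_\beta(x)=
\begin{cases}
\max_{b\in B}\sum_\theta x_\theta r_b(\theta,\beta)&\text{if $\beta$ is pure},\\[2pt]
\sum_\theta x_\theta\max_{b\in B}r_b(\theta,\beta)&\text{if $\beta$ is mixed}.
\end{cases}
\]
The vectors of strategic mass that \emph{block} $\beta$ form the set $K_\beta=\{x\in\mathbb R^\Theta_+:\chi_\beta(x)\ge1\}$, which may be empty. If $\beta$ is not favorable, put $K_\beta=\mathbb R_+^\Theta$.

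The condition $s\notin K_\alpha$ says that $s/\mu(\alpha)$ belongs to Pei's set $\Lambda$ when $\alpha$ is pure, and to his set $\underline\Lambda$ when $\alpha$ is mixed. His Theorem 1 thus reads as follows. If $s\notin K_\alpha$, then $\alpha$ is secure. If $s\in\operatorname{int}K_\alpha$, the best reply to $(\phi_\alpha,\alpha)$ is unique, and $\alpha\notin\operatorname{co}(\cA\setminus\{\alpha\})$, then $\alpha$ fails.

\subsection{A Motivating Example}

A firm chooses high or low effort. Identify a mixed action with its probability of high effort. The product is safe ($\theta^*$) or unsafe ($\theta'$). A consumer gets $0$ from not buying. Buying ($b^*$) gives her $1$ if the product is safe and effort is high, and $-1$ otherwise.

There are three commitment plans. In state $\theta'$ they all prescribe low effort. In state $\theta^*$ they prescribe $0.6$, $0.7$ and $0.8$, and these commitment types have probabilities $30\pi$, $15\pi$ and $10\pi$ for a small $\pi>0$. Blocking any one of them takes mass $6\pi$ of strategic type $\theta'$. Suppose that
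\[
6\pi<s_{\theta'}<12\pi .
\]
All three actions then violate the single-type condition, and Theorem 1 below shows that $0.6$ and $0.8$ both fail. Yet $\alpha=0.7$ is secure. Whatever its payoff function, the firm likes at least one of $0.6$ and $0.8$ as much as $0.7$ when consumers buy, and type $\theta'$ cannot block both that action and $0.7$. The theorem shows that $0.7$ is secure exactly when $s_{\theta'}<12\pi$.

\subsection{Statement of Result}

A \emph{half-space set} is a set $H=\{\beta\in\cA:\ell(\beta)\ge\ell(\alpha)\}$ for some $\ell:A\to\mathbb R$. There are finitely many, and all contain $\alpha$. For nonempty $H\subset\cA$, define the Minkowski sum
\[
K(H)=\sum_{\beta\in H}K_\beta .
\]
Thus $s\in K(H)$ means that $s$ can be divided into parts that block every member of $H$. The set $K(H)$ is a finite union of closed polyhedra, is closed under increasing coordinates, and shrinks as $H$ grows.

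\begin{Theorem}\label{main}
For every $\theta^*\in\Theta$ and every pure or mixed $\alpha\in\cA$:
\begin{enumerate}
\item If $s\notin K(H)$ for every half-space set $H$, then $\alpha$ is secure. Moreover, there is a constant $C$ such that
\[
\underline v(\delta,u_1)\ge v^*(u_1)-C\|u_1\|_\infty\sqrt{1-\delta}\quad\text{for all $u_1$ and $\delta$.}
\]
\item If $s\in\operatorname{int}K(H)$ for some half-space set $H$ that contains no tied type, then $\alpha$ fails.
\item Suppose that $\alpha$ is mixed and favorable, no commitment type is tied, and player 2 has a unique best reply to each pure action in state $\theta^*$. If $s\in K(H)$ for some half-space set $H$ with $\supp\alpha\subset\supp\beta$ for all $\beta\in H$, then $\alpha$ fails.
\end{enumerate}
\end{Theorem}

In the absence of tied types, Statements 1 and 2 cover every $s$ outside finitely many hyperplanes. If $\alpha\notin\operatorname{co}(\cA\setminus\{\alpha\})$, as is automatic for pure $\alpha$, then $\{\alpha\}$ is a half-space set. Since $K(H)\subset K_\alpha$ for every half-space set, Pei's theorem follows. Statement 3 gives a characterization that includes the boundary.

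\begin{Corollary}
Assume the conditions in the first sentence of Statement 3.
\begin{enumerate}
\item If all commitment actions have the same support, then $\alpha$ is secure if and only if $s\notin K(H)$ for every half-space set $H$.
\item If $\alpha\notin\operatorname{co}(\cA\setminus\{\alpha\})$, then $\alpha$ is secure if and only if $s\notin K_\alpha$.
\end{enumerate}
\end{Corollary}

To interpret the condition, suppose as in the example that each $\chi_\beta$ depends only on the coordinate of one state $\theta'$. Let $\pi_\beta\in[0,\infty]$ be the least mass of type $\theta'$ that blocks $\beta$. The condition becomes
\[
s_{\theta'}<\min_{\ell}\sum_{\beta:\,\ell(\beta)\ge\ell(\alpha)}\pi_\beta .
\]
The right side is the half-space depth of $\alpha$ under the weights $\pi_\beta$, whereas the single-type condition is $s_{\theta'}<\pi_\alpha$. With $2j+1$ equally weighted commitment actions on a line, the threshold for the median action is $j+1$ times the single-type threshold.

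Section 4 proves Statement 1. Section 5 and the appendices prove Statements 2 and 3. Both parts use the following notation. The \emph{mass} of a type at history $h$ is its prior probability times the product of the probabilities that its strategy assigns to player 1's actions in $h$. Write $m_\theta(h)$ for the mass of strategic type $\theta$, whose strategy is $\sigma_\theta$. Write $\mu(\beta)P_\beta(h)$ for the mass of commitment type $\beta$. At a history of positive probability, player 2's best replies are the maximizers of
\begin{equation}\label{G}
G_b(h)=\sum_{\beta\in\cA}P_\beta(h)c_b(\beta)+\sum_\theta m_\theta(h)\,g_b(\theta,\sigma_\theta(h)),\qquad G_{b^*}(h)=0 .
\end{equation}

\section{Lower Bounds on Player 1's Equilibrium Payoff}

\begin{Proposition}\label{lower}
Let $H\subset\cA$ be nonempty and let $s\notin K(H)$. There is a constant $C$ with the following property. Take any $\delta$, any strategy profile in which player 2 best replies at all histories of positive probability, and any $\ell:A\to[-1,1]$ with $\ell(\beta)\ge0$ for all $\beta\in H$. Then player 1 has a pure strategy under which, almost surely,
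\[
\#\{t:b_t\ne b^*\}\le C\qquad\text{and}\qquad(1-\delta)\sum_t\delta^t\ell(a_t)\ge-C\sqrt{1-\delta}.
\]
\end{Proposition}

For $u_1\ne0$, Statement 1 follows by taking $\ell(a)=(u_1(\theta^*,a,b^*)-v^*(u_1))/(2\|u_1\|_\infty)$ and the associated half-space set. The proposition is proved in three steps.

\paragraph{Step 1: Finding an unblocked type.}
Since $K(H)$ is closed, there is $\varepsilon\in(0,1)$ with $s/(1-\varepsilon)^2\notin K(H)$. By the law of large numbers, there are $n$ and disjoint sets $I_\beta\subset A^n$, $\beta\in H$, such that $P_\beta(I_\beta)\ge1-\varepsilon$ and $P_\beta$ is positive on $I_\beta$. Call a public history $h$ of length $n$ \emph{good} if, for some favorable $\beta\in H$,
\begin{equation}\label{good}
P_\beta(h)>0\quad\text{and}\quad\chi_\beta\big((m_\theta(h))_\theta/P_\beta(h)\big)<1-\varepsilon .
\end{equation}
I claim that player 1 can reach a good history whatever player 2 does. Consider the finite game of perfect information in which he picks $a_t$ and an opponent then picks $b_t$. If the claim is false, backward induction gives the opponent a pure strategy that avoids all good histories.

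Under that strategy, each element of $A^n$ determines one public history, and the mass vectors at these histories sum to $s$. Let $x^\beta$ be their sum over $I_\beta$. If $\beta$ is favorable, then $\chi_\beta(x^\beta)\ge(1-\varepsilon)^2$. For mixed $\beta$ this holds because $\chi_\beta$ is linear, and for pure $\beta$ because $I_\beta$ is a singleton. Hence $x^\beta/(1-\varepsilon)^2\in K_\beta$ for every $\beta\in H$. Since $\sum_\beta x^\beta\le s$, this contradicts the choice of $\varepsilon$.

\paragraph{Step 2: Keeping it unblocked.}
Fix the good history that is reached, and a type $\beta$ satisfying \eqref{good}. Let $i$ range over the strategic types and the commitment types other than $\beta$. Let $X_{i,t}$ be the mass of $i$ at $h^t$ divided by $P_\beta(h^t)$, and let $\sigma_{i,t}$ be its mixed action there. For $t\ge n$, define
\[
D_t=\sum_i\sqrt{X_{i,t}}\Big(1-\sum_a\sqrt{\beta(a)\sigma_{i,t}(a)}\Big),\qquad
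W_t=\prod_{j=n}^{t-1}\Big(1-\tfrac12\sqrt{1-\delta}\,\delta^j\ell(a_j)\Big),
\]
\[
\Phi_t=\chi_\beta\big((X_{\theta,t})_\theta\big)+\eta\Big(\sum_i\sqrt{X_{i,t}}+\sum_{j=n}^{t-1}D_j+W_t\Big).
\]
The ratios $X_{i,n}$ are bounded independently of $\delta$, $\ell$ and the profile. So a fixed $\eta>0$ ensures $\Phi_n\le1-\varepsilon/2$.

For $a_t\in\supp\beta$ we have $X_{i,t+1}=X_{i,t}\sigma_{i,t}(a_t)/\beta(a_t)$. Thus $\Phi_{t+1}$ depends on $h^t$ and $a_t$, but not on $b_t$. If $a_t$ is drawn from $\beta$, the expectation of $\Phi_{t+1}$ is at most $\Phi_t$, for three reasons:
\begin{itemize}
\item Each $X_i$ weakly falls in expectation. The function $\chi_\beta$ is nondecreasing, and it is linear unless $\beta$ is pure.
\item The expected decrease in $\sum_i\sqrt{X_i}$ is exactly $D_t$.
\item $W$ weakly falls in expectation, because $\ell(\beta)\ge0$.
\end{itemize}
Let player 1 always choose an action in $\supp\beta$ for which $\Phi_{t+1}\le\Phi_t$. Every term of $\Phi$ is nonnegative, so along every resulting path
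\begin{equation}\label{pot}
\chi_\beta\le1-\varepsilon/2,\qquad X_{i,t}\le\eta^{-2},\qquad\sum_{t\ge n}D_t\le1/\eta,\qquad W_t\le1/\eta .
\end{equation}

\paragraph{Step 3: Payoffs.}
The other commitment actions are at a positive distance from $\beta$. By \eqref{G} and \eqref{pot}, there is therefore a constant $C'$ such that, for all $b\in B$,
\[
\frac{G_b(h^t)}{P_\beta(h^t)}\le-\frac\varepsilon2|c_b(\beta)|+C'\sum_iX_{i,t}\|\sigma_{i,t}-\beta\|_1 .
\]
The Cauchy--Schwarz inequality gives $\|\sigma-\beta\|_1^2\le8(1-\sum_a\sqrt{\beta(a)\sigma(a)})$. Each term of the last sum is thus at most $\eta^{-3/2}\sqrt{8D_t}$. The histories reached have positive probability under the profile, since $P_\beta(h^t)>0$. So player 2 chooses $b^*$ unless $D_t$ exceeds a positive constant, and by \eqref{pot} this happens a bounded number of times.

Finally, $\log(1-x)\ge-x-x^2$ for $|x|\le1/2$, which gives
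\[
\log(1/\eta)\ge\log W_t\ge-\tfrac12\sqrt{1-\delta}\sum_{j=n}^{t-1}\delta^j\ell(a_j)-\tfrac14 .
\]
Let $t\to\infty$. The first $n$ periods have weight at most $n(1-\delta)$, so the second bound in the proposition follows. \qed

\section{Constructing Equilibria with Low Payoffs}

Assume the hypotheses of Statement 2 or Statement 3. The construction uses a long initial phase to sort histories. Some histories have already given type $\theta^*$ a low payoff. Others resemble a commitment type, which is then blocked. The rest are so unlikely under every commitment type that a small mass of strategic types can control player 2's beliefs there.

\paragraph{Step 1: Payoffs and cases.}
Write $H=\{\beta\in\cA:\ell(\beta)\ge0\}$ with $\ell(\alpha)=0$. The hypotheses are preserved when $H$ shrinks. If $\alpha$ is pure, replace $\ell$ by $-\mathbf 1\{a\ne\alpha\}$. If $\alpha$ is mixed, perturb $\ell$ slightly, keeping $\ell(\alpha)=0$, so that it is not constant on $\supp\alpha$. Neither change enlarges $H$. Scale so that $|\ell|\le1$. Fix actions with $\ell(a^-)<0\le\ell(a^+)$, taking $a^-\in\supp\alpha$ if $\alpha$ is mixed. Let
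\[
u_1(\theta^*,a,b)=\ell(a)-M\mathbf 1\{b\ne b^*\},\qquad u_1(\theta,a,b)=0\quad(\theta\ne\theta^*).
\]
Then $v^*(u_1)=0$. Write $\delta=e^{-1/T}$ and $N=\lceil LT\rceil$. I take $L$ large, then $M$ large given $L$, and then let $T\to\infty$. All other constants, including the generic positive constants $c$ and $C$, are independent of $L$, $M$ and $T$. For every large $T$, I construct an equilibrium in which type $\theta^*$ gets at most $-e^{-L}/2$.

All strategies will depend only on player 1's past actions. From now on, histories and paths are finite and infinite sequences in $A$. Against such a strategy of player 2, the best payoff of type $\theta^*$ is the maximum over paths.

The other strategic types are \emph{indifferent}. Each can be divided by private randomization into groups that follow any prescribed strategies. A group \emph{sent to} $h$ plays the actions in $h$ with probability one. A history is \emph{hostile} if $G_b>0$ for some $b$, so that player 2 does not choose $b^*$ there.

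Call $a\in A$ \emph{burning} if, for some $b\in B$, either
\begin{equation}\label{burn}
\begin{split}
&g_b(\theta^*,a)>0,\quad\text{or}\\
&g_b(\theta^*,a)=0\le g_b(\theta,a)\ \text{ and }\ \max_{a'}g_b(\theta,a')>0\ \text{ for some }\theta\ne\theta^*.
\end{split}
\end{equation}
There are three cases.
\begin{itemize}
\item[] \emph{Case 1:} no action is burning.
\item[] \emph{Case 2:} some action is burning and $s\notin K(\cA)$.
\item[] \emph{Case 3:} some action is burning and $s\in K(\cA)$.
\end{itemize}
The set of commitment types to be blocked is $\cP=H$ in Cases 1 and 2, and $\cP=\cA$ in Case 3.

\paragraph{Step 2: Blockers.}
Define
\[
Z=\Big\{h\in A^N:(1-\delta)\sum_{t<N}\delta^t\ell(a_t)\le-3e^{-L}\Big\}.
\]
Every path through $Z$ pays at most $-2e^{-L}$, and the constant sequence $a^-$ belongs to $Z$. The squared discount weights sum to at most $1/T$, so Hoeffding's (1963) inequality gives
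\begin{equation}\label{hoef}
1-P_\beta(Z)\le e^{-\ell(\beta)^2T/8}\qquad(\beta\notin H).
\end{equation}

Choose $\eta>0$ such that $4\eta$ is below every positive value of $g_b(\theta,\beta)$ with $\beta\in\cA$. A sequence in $A^N$ is \emph{$\beta$-regular} if, for every $t\le N$, the vector of action counts in its first $t$ periods is within $\eta N$ of $t\beta$ in the $1$-norm. Let $Q=\sum_{\beta\in\cA}P_\beta$ and
\[
E_\beta=\{h\in A^N:P_\beta(h)>0,\ Q(h)-P_\beta(h)\le e^{-dN}P_\beta(h)\}.
\]
These sets are disjoint. Choose $d>0$ so small that $\max_a\beta(a)\le e^{-d}$ for every mixed $\beta\in\cA$, and so that, for large $N$ and every $\beta\in\cA$, both $E_\beta$ and the set of $\beta$-regular sequences have $P_\beta$-probability at least $1-e^{-dN}$. For regular sequences this follows from Hoeffding's inequality and a union bound. For $E_\beta$, apply Markov's inequality to $\sqrt{P_{\beta'}/P_\beta}$, whose mean decays geometrically for $\beta'\ne\beta$.

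For $\beta\in\cP$, let $F_\beta=E_\beta\setminus Z$. Let $R$ be the set of sequences in $A^N$ that lie neither in $Z$ nor in any $F_\beta$. In Case 1, also move to $R$ one nonconstant sequence $y^N$, specified in Step 4. By \eqref{hoef}, there is $\kappa>0$ such that
\begin{equation}\label{QR}
Q(R)\le e^{-2\kappa T}\ \text{ in all cases},\qquad Q(R)\le Ce^{-dN}\ \text{ in Case 3}.
\end{equation}

\begin{Lemma}\label{alloc}
There are a constant $C_0>0$ and a pair $(\theta_0,b_0)$ with $\theta_0\ne\theta^*$ and $g_{b_0}(\theta_0,\alpha)>0$ for which the following holds. Each $h\in F_\beta$, $\beta\in\cP$, can be assigned an action $b(h)\in B$ and a vector $\xi(h)\in[0,C]^\Theta$ such that:
\begin{enumerate}
\item $c_{b(h)}(\beta)+\sum_\theta\xi_\theta(h)g_{b(h)}(\theta,\beta)\ge0$.
\item $g_{b(h)}(\theta,\beta)>0$ for at least one $\theta$, and for every $\theta$ with $\xi_\theta(h)>0$.
\item The spare masses $\Delta_\theta=s_\theta-\sum_{\beta\in\cP}\sum_{h\in F_\beta}\xi_\theta(h)P_\beta(h)$ satisfy $\Delta_\theta\ge e^{-C_0T}$ for all $\theta$, and $\Delta_{\theta_0}\ge e^{-\kappa T/2}$. Under the hypotheses of Statement 2, $\Delta_\theta\ge c$ for all $\theta$.
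\end{enumerate}
\end{Lemma}

The proof is in Appendix A. For each $h\in F_\beta$ and $\theta\ne\theta^*$, send to $h$ a group of type $\theta$ with mass $\xi_\theta(h)P_\beta(h)$. These \emph{blockers} play $\beta$ forever after $h$.

Call $h\in F_\beta$ \emph{open} if $g_{b(h)}(\theta^*,\beta)>0$, and \emph{closed} otherwise. At a closed history $\xi_{\theta^*}(h)=0$, so the blocking needs no help from type $\theta^*$.

\paragraph{Step 3: Traps.}
An \emph{exit} is a history of length $2N$ that consists of an open $h\in F_\beta$ followed by a sequence that is not $\beta$-regular. The \emph{traps} are the closed histories, the exits and the elements of $R$. No trap extends another. To each trap, send a group called its \emph{guard}, with positive mass $p$. Put $\zeta=e^{-2C_0T}$.
\begin{itemize}
\item At a closed $h\in F_\beta$, the guard has a type $\theta\ne\theta^*$ with $g_{b(h)}(\theta,\beta)>0$, and $p=\zeta P_\beta(h)$. Label the trap $(\theta,b(h),\beta)$.
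\item At the exits $h'$ that follow an open $h\in F_\beta$, take $p\ge e^{dN/2}Q(h')$, with total at most $3e^{-dN/2}P_\beta(h)$. This is possible because these exits have total $Q$-mass at most $2e^{-dN}P_\beta(h)$.
\item At $h\in R$ in Cases 1 and 2, take $p\ge e^{\kappa T}Q(h)$, with total at most $2e^{-\kappa T}$. In Case 3, take $p\ge e^{dN/2}Q(h)$, with total at most $Ce^{-dN/2}$. This is possible by \eqref{QR}.
\end{itemize}
The guards at exits and in $R$ have type $\theta_0$, and these traps are labeled $(\theta_0,b_0,\alpha)$.

By Lemma \ref{alloc}, the guards use a vanishing fraction of each type's spare mass. Steps 4 and 6 introduce further groups. All indifferent mass that is still unassigned after that plays $a^-$ forever.

For each label $(\theta,b,\beta)$, let $\hat a$ minimize $\beta(a)$ over $A$. Fix $\varepsilon\in(0,1)$, a completely mixed action $q$ and a number $\rho$ such that
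\begin{equation}\label{guard}
\begin{gathered}
g_b\big(\theta,(1-\varepsilon)q+\varepsilon\sigma\big)>0\quad\text{for all }\sigma\in\Delta(A),\\
\rho_-:=\max\{\beta(\hat a),q(\hat a)\}<\rho<\rho_+:=(1-\varepsilon)\min_aq(a)+\varepsilon .
\end{gathered}
\end{equation}
To do so, take $\varepsilon$ small and then $q$ close to $\beta$. In particular, $g_b(\theta,q)>0$. Unless stated otherwise, a guard plays $q$ forever once it reaches its trap.

At a closed history, commitment type $\beta$ and the blockers form a \emph{bloc} of mass at most $Cp/\zeta$. The bloc plays $\beta$, and its contribution to $G_b$ is nonnegative at every continuation history. At other traps the bloc is empty. The commitment types and blockers outside the bloc form the \emph{remainder}. Its mass at the trap is at most $e^{-\lambda}p$, where $\lambda=\kappa T$ for traps in $R$ in Cases 1 and 2, and $\lambda=dN/3$ otherwise.

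Consider a history $t$ periods after a trap at which only the guard, the bloc and the remainder have mass. Then
\begin{equation}\label{hostile}
G_b\ge p\big[(\min_aq(a))^tg_b(\theta,q)-e^{-\lambda}\big]>0\qquad\text{for }t\le c\lambda .
\end{equation}
Hence, if no one else has mass at a trap, every path through it pays at most $1-M\delta^{2N}(1-e^{-c})\le-3$.

The next lemma, proved in Appendix B, shows that the open histories cannot hold all of type $\theta^*$'s mass without frequent punishment.

\begin{Lemma}\label{congest}
Suppose that each trap receives at most one further group of an indifferent type, no larger than its guard. If type $\theta^*$ reaches $Z$ and the traps with probability zero, then he reaches with positive probability a history of length $2N$ that has more than $\eta N$ hostile prefixes. Every path through that history pays at most $-1$.
\end{Lemma}

\paragraph{Step 4: Case 1.}
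Let $y$ be the path that plays $a^+$ once, then $a^-$ for $j\ge1$ periods, and then $a^+$ forever. Choose $j$ so that the discounted average of $\ell$ along $y$ is $-e^{-L}+o(1)$. Let $y^t$ denote its first $t$ actions. Type $\theta^*$ follows $y$. Player 2 best replies, and breaks ties in favor of $b^*$.

She then never chooses an action $b$ with $g_b\le0$ everywhere. Consider any other $b\in B$. Since no action is burning, $g_b(\theta^*,a)\le0$ for all $a$. If $g_b(\theta^*,a)=0$, the failure of \eqref{burn} gives $g_b(\theta,a)\le0$ for every $\theta\ne\theta^*$, with at least one strict inequality. So for small $\nu>0$,
\begin{equation}\label{escort}
s_{\theta^*}g_b(\theta^*,a)+\nu\sum_{\theta\ne\theta^*}g_b(\theta,a)<0\quad\text{for all $a$ and all such $b$.}
\end{equation}
Under Statement 2, let mass $\nu$ of each indifferent type follow $y$, which Lemma \ref{alloc} permits. Under Statement 3, uniqueness of best replies gives \eqref{escort} with $\nu=0$, and no such groups are needed.

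For $t\ge2$, all other mass at $y^t$ is at most $CQ(y^t)+o(1)\le Ce^{-dt}+o(1)$, uniformly in $t$. Thus player 2 chooses $b^*$ along $y$ after a bounded number of periods, and $y$ pays $-e^{-L}+o(1)$.

There are no open histories in this case. A path that leaves $y$ before period $N$ passes through $Z$ or through a trap other than $y^N$. It pays at most $-2e^{-L}$.

To deter later deviations, modify the guard at $y^N$. While play follows $y$, it uses a completely mixed action that puts a fixed probability in $(e^{-d},1)$ on the next action of $y$ and spreads the rest evenly. After a deviation it plays $q$. Its mass relative to $Q$ does not fall along $y$, and falls by at most a constant factor at the deviation. As in \eqref{hostile}, the next $cT$ periods are hostile. For large $M$, the continuation payoff from deviating is below $-1$, while that from following $y$ is at least $-1$. This completes Case 1.

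\paragraph{Step 5: Case 2.}
Consider an auxiliary problem in which type $\theta^*$ receives a fictitious continuation value at each trap. Make this value so low that he never enters a trap. He can avoid them all by playing $a^-$ forever.

Given player 2's strategy, define his value at each history by dynamic programming. Require him to use maximizing actions at every history, and require her to maximize \eqref{G} at every history. Values and gains are continuous in the behavior strategies under the product topology. These requirements therefore define a correspondence on a countable product of simplices, with nonempty convex values and closed graph. It has a fixed point by the theorem of Fan (1952) and Glicksberg (1952).

At the fixed point, type $\theta^*$ has no mass at any trap, so every path through a trap has true payoff at most $-3$. Since $s\notin K(\cA)$, Proposition \ref{lower} applies to the set $\cA$ and the zero function. It shows that some path pays at least $-1-CM(1-\delta)\ge-2$. Avoiding the traps is therefore optimal, and the fixed point is an equilibrium.

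Type $\theta^*$ reaches either $Z$ or the history in Lemma \ref{congest} with positive probability. Almost every path that he uses is optimal, so his payoff is at most $-2e^{-L}$.

\paragraph{Step 6: Case 3.}
Now type $\theta^*$ may want to enter a trap, and his own mass could make it attractive. I provide two possible continuations at each trap and select the one that is worse for him.

Fix a burning action $a^\dagger$, with associated $b^\dagger\in B$. If the first alternative of \eqref{burn} holds, let $\theta^\dagger=\theta_0$, and choose a completely mixed $q^\dagger$ with $g_{b_0}(\theta^\dagger,q^\dagger)>0$. Otherwise, let $\theta^\dagger$ be the state in the second alternative, and choose a completely mixed $q^\dagger$ with $g_{b^\dagger}(\theta^\dagger,q^\dagger)>0$. For constants $k$ and $D$ chosen in Appendix C, put
\[
T_1=\lceil DT\rceil,\qquad w=-M\Big(1-\frac1{2k}\Big).
\]
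To each trap, send a \emph{companion} of type $\theta^\dagger$ with mass $\rho^{T_1}p/T$. The total guard mass in this case is at most $C\zeta$, so Lemma \ref{alloc} permits this. The two continuations are as follows.
\begin{itemize}
\item \emph{Unscripted.} Type $\theta^*$ uses a behavior strategy $\sigma$. At each history $h'$, the guard and the companion play $(1-\varepsilon)q+\varepsilon\sigma(h')$. Let $V^u$ be his best continuation payoff against player 2's strategy.
\item \emph{Scripted.} The guard plays $q$. Type $\theta^*$ and the companion follow a sequence $\hat y$ of length $T_1$, which consists of $T_1-1$ copies of $\hat a$ and then a different action. Let $V^s$ be his payoff from $\hat y$ followed by continuation value $w$.
\end{itemize}

\begin{Lemma}\label{switch}
The constants $k$ and $D$ can be chosen so that the following holds at every trap. Let $m$ be the mass of type $\theta^*$ there.
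\begin{enumerate}
\item If $m<\rho^{T_1}p$ and player 2 best replies in the unscripted continuation, then $V^u<V^s$.
\item If $m\ge\rho^{T_1}p$ and player 2 best replies along $\hat y$, the scripted continuation can be completed so that she best replies everywhere, type $\theta^*$ plays optimally, and his payoff is exactly $V^s$.
\end{enumerate}
\end{Lemma}

The proof is in Appendix C. Repeat the fixed point argument of Step 5 with two changes. First, below each trap, keep both the strategies for the unscripted continuation and a separate copy of player 2's actions along $\hat y$. Require her to best reply in each continuation, given the mass $m$ that reaches the trap, and require $\sigma$ to be optimal in the unscripted one. Second, give the trap the value $\min\{V^u,V^s\}$. All values and gains remain continuous, so there is a fixed point.

At each trap, implement the unscripted continuation if $V^u\le V^s$. Otherwise, part 1 of Lemma \ref{switch} gives $m\ge\rho^{T_1}p$, and part 2 allows the scripted continuation to be implemented. These choices do not affect any mass before the traps. They also make the value assigned to each trap equal to the true best continuation payoff there. The resulting profile is thus an equilibrium.

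We have $V^s\le1-\delta^{T_1}M/2$. So if type $\theta^*$ reaches a trap with positive probability, his equilibrium payoff is at most $-1$ for large $M$. Otherwise he reaches $Z$ or the history in Lemma \ref{congest}, and his payoff is at most $-2e^{-L}$. This proves Statements 2 and 3. \qed

\section{Concluding Remarks}

Theorem \ref{main} does not decide every environment with tied types, or every boundary prior outside the scope of Statement 3. Two examples show that $s\in K(H)$ need not imply failure in these cases. In both, the gains $g_b$ do not depend on player 1's action.

\paragraph{Pure Actions at the Boundary:}
Let $A=\{a,a'\}$, $B=\{b\}$, $g_b(\theta^*,\cdot)=-1$ and $g_b(\theta',\cdot)=1$. Two plans prescribe, respectively, $a$ and a completely mixed $\beta$ in state $\theta^*$. Both prescribe $a'$ in state $\theta'$. Let $\alpha=a$ and $s_{\theta'}=\mu(a)$, so that $s\in K_\alpha$. After $t\ge1$ plays of $a$, we have $G_b\le-\mu(\beta)\beta(a)^t<0$. Hence $\alpha$ is secure, and Statement 3 does not extend to pure targets.

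\paragraph{Tied Commitment Types:}
In states $(\theta^*,\theta_1,\theta_2)$, let
\[
g_{b_1}=(-1,1,-3),\qquad g_{b_2}=(-1,-3,1),\qquad g_{b_3}=(-1,0,0).
\]
A single plan prescribes a completely mixed $\beta$ in state $\theta^*$ and $\alpha\ne\beta$ in the other two states, which have equal weight under $\phi_\alpha$. Then $\alpha$ is tied, so $s\in\operatorname{int}K_\alpha$. However, type $\beta$ makes $b_3$ strictly suboptimal at every history of positive probability. In the game without $b_3$, type $\alpha$ is favorable, and Statement 1 shows that it is secure when $s_{\theta_1}$ and $s_{\theta_2}$ are small. So Statement 2 needs some condition on ties.

\appendix

\section{Proof of Lemma \ref{alloc}}

First, if $K_\beta\ne\emptyset$, then $g_b(\theta,\beta)>0$ for some $(\theta,b)$. This is clear for favorable $\beta$. Otherwise $c_b(\beta)\ge0$ for some $b$, so $b^*$ is not the unique best reply to $\beta$ in some state. By Assumption 2, it is not a best reply there. Applying this to $\alpha$ gives $(\theta_0,b_0)$, and necessarily $\theta_0\ne\theta^*$.

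\paragraph{Step 1:} Let $\beta\in\cP$ be a type that is not tied, and let $x^\beta\in K_\beta$. I construct an assignment that satisfies parts 1 and 2 of the lemma and
\begin{equation}\label{use}
\sum_{h\in F_\beta}\xi_\theta(h)P_\beta(h)\le x^\beta_\theta\big(1-P_\beta(Z)\big)+Ce^{-dN}.
\end{equation}
If $\beta$ is unfavorable, take $\xi=0$ and any $b$ with $c_b(\beta)>0$. If $\beta$ is favorable and pure, let $b$ attain the maximum in $\chi_\beta(x^\beta)$. Put $\xi_\theta=x_\theta^\beta$ when $g_b(\theta,\beta)>0$, and $\xi_\theta=0$ otherwise.

If $\beta$ is favorable and mixed, let $\bar r_\theta=\max_br_b(\theta,\beta)$. Reduce $x^\beta$ so that $\sum_\theta x^\beta_\theta\bar r_\theta=1$, and so that $x^\beta_\theta=0$ whenever $\bar r_\theta=0$. Each sequence has $P_\beta$-probability at most $e^{-dN}$. We can therefore partition $F_\beta$ into parts indexed by the states with $x^\beta_\theta>0$, where part $\theta$ has probability at most $x^\beta_\theta\bar r_\theta P_\beta(F_\beta)+e^{-dN}$. On part $\theta$, let $b(h)$ attain $\bar r_\theta$, put $\xi_\theta(h)=1/\bar r_\theta$, and set the other coordinates to zero.

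\paragraph{Step 2:} Under Statement 2, choose $x^\beta\in K_\beta$ for $\beta\in H$, with sum strictly below $s$ in every coordinate, and apply Step 1. In Case 3 we must also treat $\beta\notin H$. Since $K_\beta\neq\emptyset$, there is a pair with $g_b(\theta,\beta)>0$. Use this $b$, a large constant $\xi_\theta$, and zero for the other coordinates. By \eqref{hoef}, the mass used for these types tends to zero. Hence $\Delta_\theta\ge c$ for every $\theta$.

\paragraph{Step 3:} Under Statement 3, we have $s\in K(\cP)$ in every case. Choose $x^\beta\in K_\beta$ for $\beta\in\cP$, with sum at most $s$, and apply Step 1. Since $\alpha$ is favorable, $\theta_0$ can be chosen with $x^\alpha_{\theta_0}>0$. By \eqref{use},
\begin{equation}\label{spare}
\Delta_\theta\ge s_\theta\min_{\beta\in\cP}P_\beta(Z)-Ce^{-dN},\qquad
\Delta_{\theta_0}\ge x^\alpha_{\theta_0}P_\alpha(Z)-Ce^{-dN}.
\end{equation}
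Every $\beta\in\cP$ has an action $a$ with $\ell(a)<0$ in its support. For $\beta\in H$ take $a=a^-$, and for $\beta\notin H$ use $\ell(\beta)<0$. For a large constant $L_0$, independent of $L$, every sequence that starts with $\lceil L_0T\rceil$ copies of $a$ belongs to $Z$. Thus $P_\beta(Z)\ge e^{-CT}$, and the first inequality in \eqref{spare} gives $\Delta_\theta\ge e^{-C_0T}$ for a suitable $C_0$.

For the bound on $\Delta_{\theta_0}$, let $\alpha'$ be the mixture of $\alpha$ and $a^-$ with $\ell(\alpha')=-5e^{-L}$. Let $P_{\alpha'}$ be the law of independent draws from $\alpha'$. Chebyshev's inequality gives $P_{\alpha'}(Z)\to1$. By the Cauchy--Schwarz inequality,
\[
P_{\alpha'}(Z)^2\le P_\alpha(Z)\Big(\sum_{a\in\supp\alpha}\frac{\alpha'(a)^2}{\alpha(a)}\Big)^N\le P_\alpha(Z)\exp(CLe^{-2L}T).
\]
Since $Le^{-2L}\to0$, the second inequality in \eqref{spare} gives $\Delta_{\theta_0}\ge e^{-\kappa T/2}$ for large $L$. \qed

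\section{Proof of Lemma \ref{congest}}

Write $m=m_{\theta^*}$. Suppose that every history of length $2N$ with $m>0$ has at most $\eta N$ hostile prefixes. Fix an open $h\in F_\beta$ with $m(h)>0$. Put $b=b(h)$, $\xi^*=\xi_{\theta^*}(h)$ and $g=g_b(\theta^*,\cdot)$, so that $g(\beta)\ge4\eta$. For extensions $h'$ of $h$, define the excess mass
\[
f(h')=m(h')-\xi^*P_\beta(h').
\]
It satisfies $f(h')=\sum_af(h'a)$.

Let $J(h')$ be the mass at $h'$ of everyone other than type $\theta^*$, commitment type $\beta$ and the blockers. Its sum over the extensions of any fixed length is at most $Ce^{-dN/2}P_\beta(h)$. Part 1 of Lemma \ref{alloc} gives
\begin{equation}\label{excess}
G_b(h')\ge\sum_af(h'a)g(a)-J(h').
\end{equation}

Fix $z\in(0,1)$ with $8z\eta\le d$. Define positive weights by $W(h)=1$ and
\[
W(h'a)=\begin{cases}W(h')&\text{if $h'$ is hostile},\\ W(h')(1-zg(a))&\text{otherwise.}\end{cases}
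\]
By \eqref{excess}, at every $h'$,
\begin{equation}\label{weighted}
\sum_af(h'a)W(h'a)\ge\big(f(h')-J(h')\big)W(h').
\end{equation}

Type $\theta^*$ reaches no exit, so his continuations after $h$ are $\beta$-regular. Suppose $h'$ extends $h$ by $t\le N$ periods and $m(h')>0$. The sum of $g$ over the nonhostile periods among these $t$ is at least $tg(\beta)-2\eta N$. Hence $W(h')\le e^{dN/4}$, and $W(h')\le e^{-2z\eta N}$ when $t=N$.

Apply \eqref{weighted} for $N$ successive periods. After each period, discard the histories with $m=0$. They have $f\le0$, so discarding them can only raise the sum. The result is
\[
m(h)-\xi^*P_\beta(h)\le e^{-2z\eta N}m(h)+CNe^{-dN/4}P_\beta(h).
\]
For large $L$, this implies $m(h)\le(\xi^*+\zeta)P_\beta(h)$.

In period $N$, all of type $\theta^*$'s mass is at open histories. Summing over them gives $\Delta_{\theta^*}\le|\cA|\zeta$, which contradicts $\Delta_{\theta^*}\ge e^{-C_0T}$. The required history therefore exists. Every path through it pays at most $1-M(1-\delta)\delta^{2N}\eta N\le-1$. \qed

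\section{Proof of Lemma \ref{switch}}

\paragraph{Step 1: Constants.}
Let $r<1$ be an upper bound on the probability of any pure action under a mixed commitment action or under any of the actions $q$ in \eqref{guard}. Choose $\varepsilon_1>0$ with $1-\varepsilon_1>r$. Put $r_1=1-\varepsilon_1(1-q^\dagger(a^\dagger))<1$, and let $\underline\alpha$ be the least positive probability in $\alpha$. Choose an integer $k\ge2$ such that
\begin{equation}\label{kchoice}
(1-\varepsilon_1)^k\underline\alpha\ge r^k,\qquad r_1^{k-1}\le\underline\alpha .
\end{equation}
The constant $D$ is taken large given $k$, and $L$ is taken large given $D$. Recall that $\lambda=dN/3$ at every trap in Case 3.

Put $T_0=\lceil T\log(8k)\rceil$ and $T_2=T_1+T_0$. At any point of $\hat y$, finishing $\hat y$ and then receiving $w$ yields at least
\begin{equation}\label{floor}
-1-M+\delta^{T_1}M/(2k).
\end{equation}
A continuation path whose first $T_2$ periods are hostile yields at most
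\begin{equation}\label{ceiling}
1-M+\delta^{T_1}M/(8k).
\end{equation}
For large $M$, \eqref{floor} exceeds \eqref{ceiling} by more than $1$.

\paragraph{Step 2: Small mass.}
Let $m<\rho^{T_1}p$, and consider the unscripted continuation. When $a$ is played, the ratio of type $\theta^*$'s mass to the guard's is multiplied by
\[
\frac{\sigma(a)}{(1-\varepsilon)q(a)+\varepsilon\sigma(a)}\le\frac1{\rho_+}.
\]
For $T_2$ periods, this ratio is therefore at most $(\rho/\rho_+)^{T_1}\rho_+^{-T_0}$, which tends to zero when $D$ is large. Over the same periods, the companion's mass relative to the guard's is at most $1/T$. The remainder's relative mass is at most $e^{-\lambda+CT_2}$, which tends to zero when $L$ is large.

By \eqref{guard}, the guard contributes to $G_b$ at least $c$ times its mass, and the bloc's contribution is nonnegative. So the first $T_2$ periods are hostile on every path. Comparing \eqref{floor} with \eqref{ceiling} gives $V^u<V^s$.

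\paragraph{Step 3: Delivering $w$.}
Let $m\ge\rho^{T_1}p$, and consider the scripted continuation. Call the guard, the bloc and the remainder together the \emph{background}. At the end of $\hat y$, type $\theta^*$ has at least $T$ times the companion's mass. The ratio of the background's mass to the companion's is at most
\[
T\rho^{-T_1}\big(C\zeta^{-1}\rho_-^{T_1-1}+e^{-\lambda}\big).
\]
Recall that $\rho_-<\rho$ and $\zeta=e^{-2C_0T}$. For any prescribed constant $C_1$, this ratio is thus at most $e^{-C_1T}$ once $D$, and then $L$, is large. Since $\hat y$ contains two different actions, no member of the background that plays a pure action survives it. From then on, the background's mass is multiplied by at most $r$ in each period.

After $\hat y$, divide time into blocks of $k$ periods, and keep track of a promised value $v$ that starts at $w$. If $v\ge w$ at the start of a block, type $\theta^*$ plays $\alpha$ once and then $a^\dagger$ for $k-1$ periods. If $v<w$, he plays $a^\dagger$ throughout the block. When he is to play $\sigma$, the companion plays $(1-\varepsilon_1)\sigma+\varepsilon_1q^\dagger$.

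On his path of play, \eqref{kchoice} implies that neither of the following ratios rises over a block: the background's mass to the companion's, and the companion's mass to his own. Within a block they rise by at most a constant factor. They are therefore always at most $Ce^{-C_1T}$ and $C/T$, respectively.

It follows that player 2 chooses $b^*$ when he is to play $\alpha$. When he is to play $a^\dagger$, the history is hostile. Under the first alternative of \eqref{burn}, his own mass ensures this. Under the second, he contributes zero to $G_{b^\dagger}$, and the companion's positive contribution outweighs the background.

Let $\bar u$ be his realized discounted average payoff over a block. Using the standard accounting of continuation values (Abreu, Pearce and Stacchetti 1990), update the promise to
\[
v'=v+(\delta^{-k}-1)(v-\bar u).
\]
If $v\ge w$, then $\bar u\ge-1-M(1-1/k)\ge w+1$. If $v<w$, then $\bar u\le1-M\le w-1$. Thus, whenever $|v-w|\le1$, the promise takes a step of size $o(1)$, downward if $v\ge w$ and upward otherwise. By induction it stays uniformly within $o(1)$ of $w$. Since the promise is bounded, every path consistent with these instructions pays exactly $w$ from the end of $\hat y$, and pays $w+o(1)$ from any later date.

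\paragraph{Step 4: Incentives.}
Let player 2 best reply after every deviation. A deviation from $\hat y$ leaves only the background. By \eqref{hostile}, the next $T_2$ periods are hostile, because $T_1+T_2+1\le c\lambda$ for large $L$. The period of the deviation has vanishing weight, so \eqref{floor} and \eqref{ceiling} show that the deviation is unprofitable.

After $\hat y$, suppose that type $\theta^*$ takes an action to which his instructions give probability zero. Let the companion play $q^\dagger$ from then on. Type $\theta^*$ now has no mass, and the companion has lost at most a constant factor relative to the background. Choose $C_1$ large enough, given $k$ and $q^\dagger$, that the next $T_0$ periods are hostile, as in \eqref{hostile}. The deviation then yields at most
\[
1-M+\frac{M}{8k}+o(1)<w-1,
\]
so it is unprofitable. The scripted strategy is therefore optimal and pays exactly $V^s$. \qed

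\end{document}
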